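\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\alabel{\upshape({\itshape\alph*\,})}
\def\rmlabel{\upshape({\itshape\roman*\,})}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Vanishing uniform Tur\'an density]
{Vanishing uniform Tur\'an density without hypergraph regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
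Reiher, R\"odl, and Schacht [J.~London Math.\ Soc.~\textbf{97} (2018), 77--97]
determined the $3$-uniform hypergraphs that occur in all large uniformly dense
hypergraphs of positive density. Their proof and its later variants depend on the
hypergraph regularity method. We give a short, self-contained proof that works with sets
of vertices only. It combines one extremal choice with Ramsey's theorem and the
Cauchy--Schwarz inequality and, following an idea of Li and Liu, reduces the problem to
counting complete tripartite hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hypergraphs are finite and, outside the last section, $3$-uniform. We abbreviate an edge
$\{x,y,z\}$ to $xyz$ and write $\partial F$ for the set of pairs that lie in an edge of a
hypergraph $F$. The two vertices of such a pair are \emph{neighbours}. As usual,
$[m]=\{1,\dots,m\}$, and $a=b\pm\delta$ stands for $|a-b|\le\delta$.

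By a theorem of Erd\H{o}s~\cite{Er64}, the hypergraphs that no large hypergraph of
positive density can avoid are exactly the tripartite ones. Erd\H{o}s and
S\'os~\cite{ErSo82} proposed to study such Tur\'an problems for host hypergraphs that
remain dense on all large sets of vertices. This note concerns the counterpart of
Erd\H{o}s' theorem in their setting.

\subsection{Uniformly dense hypergraphs}
We use the notation of~\cite{RRS}.

\begin{dfn}\label{dfn:dense}
Let $d\in[0,1]$ and $\eta>0$. A hypergraph $H$ on $n$ vertices is
\emph{$(d,\eta,1)$-dense} if every set $U\subseteq V(H)$ contains at least
$d\binom{|U|}{3}-\eta n^3$ edges.
\end{dfn}

The \emph{uniform Tur\'an density} $\pi_1(F)$ is the supremum, taken in $[0,1]$, of
those $d$ for which there are arbitrarily large $F$-free $(d,\eta,1)$-dense hypergraphs
for every $\eta>0$. Our aim is a simple proof of the following
result~\cite[Theorem~1.2]{RRS}.

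\begin{thm}[Reiher, R\"odl, and Schacht]\label{thm:zero}
The following two properties of a hypergraph $F$ are equivalent.
\begin{enumerate}[label=\alabel]
\item\label{it:a} $\pi_1(F)=0$.
\item\label{it:b} The vertices of $F$ can be listed as $v_1,\dots,v_f$ and the pairs in
$\partial F$ can be coloured in such a way that, whenever $v_iv_jv_k$ is an edge with
$i<j<k$, the pair $v_iv_j$ is red, $v_iv_k$ is blue, and $v_jv_k$ is green.
\end{enumerate}
\end{thm}

For an edge $v_iv_jv_k$ with $i<j<k$ we say that $v_i$, $v_j$, and $v_k$ are in the
first, middle, and last \emph{position}. Under~\ref{it:b} the colour of a pair tells us
which two positions it takes. Consequently,
\begin{equation}\label{eq:position}
\text{\emph{if two edges share two vertices, each of these has the same position in both.}}
\end{equation}

That \ref{it:a} implies \ref{it:b} is shown by a random construction
from~\cite{RRS}, which we repeat for completeness.

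\begin{fact}\label{fact:random}
If \ref{it:b} fails for $F$, then $\pi_1(F)\ge\frac1{27}$.
\end{fact}

\begin{proof}
Colour the pairs in $[n]$ red, blue, or green, uniformly and independently. Let $H$
consist of the triples $i<j<k$ with $ij$ red, $ik$ blue, and $jk$ green. Every
subhypergraph of $H$ satisfies~\ref{it:b}, so $H$ is $F$-free. The number of edges inside
a fixed set $U$ has mean $\frac1{27}\binom{|U|}3$, and recolouring one pair changes it by
at most $n$. By the bounded differences inequality~\cite{McD} it falls more than
$\eta n^3$ below its mean with probability at most
$\exp\bigl(-2(\eta n^3)^2/\bigl(\binom n2n^2\bigr)\bigr)\le\exp(-4\eta^2n^2)$.
There are only $2^n$ sets $U$, so for fixed $\eta>0$ and large $n$ some outcome is
$(\frac1{27},\eta,1)$-dense.
\end{proof}

Together with Theorem~\ref{thm:zero} this gives the jump discovered in~\cite{RRS}.

\begin{cor}
No hypergraph $F$ has $0<\pi_1(F)<\frac1{27}$.
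\end{cor}

\subsection{Earlier proofs and the present one}
The substance of Theorem~\ref{thm:zero} is the implication
``\ref{it:b}~$\Longrightarrow$~\ref{it:a}''. In~\cite{RRS} the density condition is first
replaced by one for three sets, using~\cite[Proposition~2.5]{RRS-Mantel}. The hypergraph
regularity lemma and its embedding lemma then lead to a problem about reduced
hypergraphs, which is solved in three rounds of selection. Garbe, Kr\'al', and
Lamaison~\cite{GKL} shortened these rounds by means of Ramsey's theorem. The implication
also follows from Lamaison's theorem that palettes determine~$\pi_1$~\cite{La}, whose
proof starts from Reiher's reduction to reduced hypergraphs~\cite[Theorem~3.3]{Re}.
All these routes pass through the hypergraph regularity method.

The work closest to ours is that of Li and Liu~\cite{LL}, who proved an extension of
Theorem~\ref{thm:zero} to higher uniformities conjectured in~\cite{RRS}. From the
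hypergraph regularity lemma they obtain a random ordered hypergraph whose distribution is
invariant under increasing maps and has a strong independence property. In this model
they split each vertex of $F$ according to its positions, show by second moment
computations that splitting and reordering vertices preserve the probability of seeing
$F$, and finish with a partite count~\cite[Lemmas~2.5--2.7]{LL}. That part of their
argument covers the $3$-uniform case as well.

We adopt their plan of comparing $F$ with its tripartite split. The new point is that
the comparison can be made in the host hypergraph itself. It only requires that the
densities of small configurations do not change when single vertices are confined to
subsets, and this can be arranged by a short extremal argument
(Lemma~\ref{lem:hom}). One application of the Cauchy--Schwarz inequality then takes care
of both splitting and reordering (Lemma~\ref{lem:glue}). Thus the proof needs no
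partition of the pairs, no hypergraph embedding lemma, and no reduced hypergraphs. Apart
from elementary inequalities it quotes only Ramsey's theorem.

\subsection*{Organisation}
In Section~\ref{sec:hom} we find a homogeneous sequence of vertex sets in an arbitrary
hypergraph. In Section~\ref{sec:tri} we state the gluing lemma and deduce
Theorem~\ref{thm:zero} from it. The gluing lemma is proved in Section~\ref{sec:proof},
and Section~\ref{sec:conc} comments on the constants and on higher uniformities.

\section{Homogeneous sequences}\label{sec:hom}

An \emph{ordered hypergraph} is a hypergraph with a linear order on its vertices. We
identify order-isomorphic ones, so that the vertex set can always be taken to be some
$[k]$. A family $(x_w)_{w\in V(J)}$ of not necessarily distinct vertices of a hypergraph
$H=(V,E)$ \emph{spans} $J$ if $x_sx_tx_w\in E$ for every edge $stw$ of $J$. Non-edges of
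$J$ impose no condition.

\begin{dfn}\label{dfn:hom}
A sequence $V_1,\dots,V_m$ of nonempty, possibly overlapping subsets of~$V$ is
\emph{$(N,\delta)$-homogeneous} if every ordered hypergraph $J$ with at most $N$ vertices
can be assigned a \emph{density} $p(J)\in[0,1]$ with the following property. Suppose that
$V(J)=[k]$, that $r_1<\dots<r_k$ are in $[m]$, and that $x_i\in V_{r_i}$ are chosen
uniformly and independently. Then for all $Y_1,\dots,Y_k\subseteq V$ the event
$\cY=\{x_1\in Y_1,\dots,x_k\in Y_k\}$ satisfies
\begin{equation}\label{eq:hom}
\PP\bigl(\cY\text{ holds and }(x_1,\dots,x_k)\text{ spans }J\bigr)
=p(J)\,\PP(\cY)\pm\delta\,.
\end{equation}
\end{dfn}

The next lemma is a weak regularity statement of a familiar kind. Boxes were used in
this way by Duke, Lefmann, and R\"odl~\cite{DLR}, the combination with Ramsey's theorem
appears in~\cite{Ro86}, and optimising a penalised potential is a device found, for
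instance, in~\cite{Tao}.

\begin{lemma}\label{lem:hom}
For all $N,m\in\NN$ and $\delta>0$ there is an $\alpha>0$ such that every hypergraph
$H=(V,E)$ on $n\ge1$ vertices has an $(N,\delta)$-homogeneous sequence of $m$ sets, each
of size at least $\alpha n$.
\end{lemma}

\begin{proof}
For $M\in\NN$, a \emph{test} is a pair $(J,R)$ consisting of an ordered hypergraph $J$
with at most $N$ vertices and a set $R\subseteq[M]$ of size $|V(J)|$. Ramsey's
theorem~\cite{Ra} says that, for given $k$, $\ell$, and $q$, every $q$-colouring of the
$k$-subsets of a large enough set is constant on the $k$-subsets of some $\ell$-set.
Cutting $[0,1]$ into intervals of length at most $\delta/2$ and applying it once for
each $J$, we find $M=M(N,m,\delta)$ with the following property.
\begin{enumerate}[label=($*$)]
\item\label{it:ramsey} For every map $t$ from the tests to $[0,1]$ there are an $m$-set
$I\subseteq[M]$ and numbers $p(J)\in[0,1]$ such that $t(J,R)=p(J)\pm\delta/2$ for all
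tests with $R\subseteq I$.
\end{enumerate}
Let $C$ be the number of tests and put $\beta=\delta^2/(4N)$ and $\alpha=e^{-C/\beta}$.

A \emph{box} is a product $Q=V_1\times\dots\times V_M$ of nonempty subsets of $V$. Write
$t_Q(J,R)$ for the probability that the coordinates in $R$ of a uniformly random point of
$Q$, taken in increasing order, span $J$. Choose a box $Q$ that maximises
\[
\Phi(Q)=\sum_{(J,R)}t_Q(J,R)^2+\beta\log\frac{|Q|}{n^M}\,.
\]
Since $\Phi(Q)\ge\Phi(V^M)\ge0$ and the sum is at most $C$, we have $|Q|\ge\alpha n^M$.
Hence all its factors $V_r$ have size at least $\alpha n$.

Consider a test $(J,R)$ with $R=\{r_1<\dots<r_k\}$ and sets $Y_1,\dots,Y_k\subseteq V$.
Cutting each $V_{r_i}$ into $V_{r_i}\cap Y_i$ and $V_{r_i}\setminus Y_i$ partitions $Q$
into at most $2^N$ boxes. Let $Q'$ be the one containing a uniformly random point of $Q$.
For every test we have $\EE\,t_{Q'}=t_Q$, and thus $\EE\,t_{Q'}^2=t_Q^2+\Var t_{Q'}$.
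Moreover, $\EE\bigl(|Q|/|Q'|\bigr)$ is the number of boxes in the partition, so
$\EE\log\bigl(|Q|/|Q'|\bigr)\le\log 2^N\le N$ by concavity. The maximality of $Q$ now
yields
\[
0\ge\EE\,\Phi(Q')-\Phi(Q)\ge\Var t_{Q'}(J,R)-\beta N\,,
\]
whence $\EE\,\bigl|t_{Q'}(J,R)-t_Q(J,R)\bigr|\le\sqrt{\beta N}=\delta/2$. The event $\cY$
is either empty or one of the boxes of the partition, and its contribution to this
expectation is
\[
\bigl|\PP\bigl(\cY\text{ holds and }(x_1,\dots,x_k)\text{ spans }J\bigr)
-t_Q(J,R)\,\PP(\cY)\bigr|\,.
\]
So \eqref{eq:hom} holds with $t_Q(J,R)$ and $\delta/2$ in place of $p(J)$ and $\delta$.
If $I$ is given by~\ref{it:ramsey} for $t=t_Q$, then $(V_r)_{r\in I}$ is the desired
sequence.
\end{proof}

The uniform density of the host hypergraph is used only through the following estimate
for the density of a single edge, which we denote by $p_0$.

\begin{fact}\label{fact:edge}
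Let $H$ be $(d,\eta,1)$-dense with $n$ vertices and let $N\ge3$. If $V_1,\dots,V_m$ is an
$(N,\delta)$-homogeneous sequence of sets of size at least $\alpha n$, then
\[
p_0\ge d-\delta-\frac3m-\frac{6\eta+3/n}{\alpha^3}\,.
\]
\end{fact}

\begin{proof}
Let $\mu$ be the average of the uniform distributions on $V_1,\dots,V_m$, and let $q$ be
the probability that three independent samples from $\mu$ form an edge. Three random
indices from $[m]$ are distinct with probability at least $1-3/m$, so \eqref{eq:hom}
gives $q\le p_0+\delta+3/m$.

As $\alpha n\mu(x)\le1$, we can form a random set $U$ by including every vertex $x$
independently with probability $\alpha n\mu(x)$. Then $\EE|U|=\alpha n$, and the number
$e(U)$ of edges inside $U$ satisfies $\EE\,6e(U)=(\alpha n)^3q$. On the other hand,
$6e(U)\ge d|U|^3-3n^2-6\eta n^3$ always holds, and $\EE|U|^3\ge(\alpha n)^3$ by
convexity. Therefore $q\ge d-(6\eta+3/n)/\alpha^3$.
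\end{proof}

\section{Moving to tripartite hypergraphs}\label{sec:tri}

Both lemmas of this section refer to the following setting. We are given $N\ge3$,
$\delta\in(0,1)$, and an $(N,\delta)$-homogeneous sequence $V_1,\dots,V_m$ in a
hypergraph $H=(V,E)$, where
\begin{equation}\label{eq:m}
m=N\lceil1/\delta\rceil\,.
\end{equation}
Divide $[m]$ into $N$ consecutive intervals of length $\lceil1/\delta\rceil$, called
\emph{blocks}. To \emph{draw a vertex from a block} means to choose an \emph{index} $r$
uniformly from that block and then a vertex uniformly from $V_r$. Two independent draws
have the same index with probability at most~$\delta$.

Let $u$ and $v$ be distinct vertices of an ordered hypergraph that are not neighbours. To
\emph{glue $u$ to $v$} is to replace $u$ by $v$ in all edges and to delete $u$, keeping
the order of the remaining vertices. The key step of the proof is that under two natural
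conditions this hardly affects the density.

\begin{lemma}[Gluing lemma]\label{lem:glue}
Let $u\ne v$ be vertices of an ordered hypergraph $J$ with at most $N$ vertices such that
\begin{enumerate}[label=\rmlabel]
\item\label{it:disjoint} $u$ and $v$ are not neighbours and have no common neighbour, and
\item\label{it:between} no neighbour of $u$ lies between $u$ and $v$.
\end{enumerate}
If $J'$ arises from $J$ by gluing $u$ to $v$, then $p(J')=p(J)\pm5\sqrt\delta$.
\end{lemma}

We postpone the proof to the next section. The gluing will start from a tripartite
hypergraph, whose density is controlled by the standard convexity argument for Erd\H{o}s'
theorem (compare~\cite[Lemma~2.7]{LL}).

\begin{lemma}\label{lem:tri}
Let $G$ be an ordered hypergraph with $3f\le N$ vertices, each of whose edges has one
vertex among the first $f$, one among the middle $f$, and one among the last $f$
vertices. If $p_0\ge\delta$, then $p(G)\ge(p_0-\delta)^{f^3}-3f^2\delta$.
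\end{lemma}

\begin{proof}
Draw $a$, $b$, and $c$ vertices independently from the first, second, and third block,
respectively. Let $\tau(a,b,c)$ be the probability that all $abc$ triples with one vertex
from each group are edges of $H$. Once the second and third group are fixed, the vertices
of the first group succeed independently and with equal probability. So Jensen's
inequality gives $\tau(a,b,c)\ge\tau(1,b,c)^a$. The same applies to the other groups, and
together with \eqref{eq:hom} we obtain
\[
\tau(f,f,f)\ge\tau(1,1,1)^{f^3}\ge(p_0-\delta)^{f^3}\,.
\]
For $a=b=c=f$ two of the indices coincide with probability at most $3\binom f2\delta$.
If they are distinct and all the triples are edges, then the vertices, listed by
increasing index, span~$G$. Hence \eqref{eq:hom} yields
$\tau(f,f,f)\le p(G)+\delta+3\binom f2\delta\le p(G)+3f^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero} assuming Lemma~\ref{lem:glue}]
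In view of Fact~\ref{fact:random} it remains to derive~\ref{it:a} from~\ref{it:b}. Let
$F$ be ordered by a list $v_1,\dots,v_f$ as in~\ref{it:b} and let $d\in(0,1]$. Set
\[
\xi=(d/2)^{f^3},\qquad \delta=\Bigl(\frac{\xi}{28f^2}\Bigr)^2,\qquad N=3f\,,
\]
define $m$ by \eqref{eq:m}, take $\alpha$ from Lemma~\ref{lem:hom}, and put
$\eta=d\alpha^3/48$. We show that every $(d,\eta,1)$-dense hypergraph $H$ with
$n>\max\bigl\{24/(d\alpha^3),\,f^2/(\xi\alpha)\bigr\}$ vertices contains $F$. As $d$ is
arbitrary, this proves $\pi_1(F)=0$.

Let $V_1,\dots,V_m$ be the sequence that Lemma~\ref{lem:hom} provides for $H$. Because of
$3/m\le\delta$, Fact~\ref{fact:edge} gives
\[
p_0-\delta\ge d-3\delta-d/4\ge d/2\,.
\]
Let $G$ be the ordered hypergraph on the vertices
\[
a_1<\dots<a_f<b_1<\dots<b_f<c_1<\dots<c_f
\]
that has the edge $a_ib_jc_k$ for every edge $v_iv_jv_k$ of $F$ with $i<j<k$. By
Lemma~\ref{lem:tri} we have $p(G)\ge\xi-3f^2\delta$.

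Now glue $a_i$ to $b_i$ and $c_i$ to $b_i$ for every $i\in[f]$, one vertex at a time.
At each moment an edge $v_iv_jv_k$ of $F$ with $i<j<k$ is represented by an edge
consisting of $a_i$ (or $b_i$, once $a_i$ is gone), $b_j$, and $c_k$ (or $b_k$, once
$c_k$ is gone). After $2f$ steps we are left with the ordered hypergraph $F$. Let us
check that Lemma~\ref{lem:glue} applies when $a_i$ is glued to $b_i$.
\begin{enumerate}[label=\rmlabel]
\item The three subscripts in an edge are distinct, so $a_i$ and $b_i$ are not
neighbours. A common neighbour, with subscript $j$ say, would give two edges of $F$
containing $v_iv_j$ such that $v_i$ is first in one of them but not in the other. This
contradicts~\eqref{eq:position}.
\item Every neighbour of $a_i$ is of the form $b_j$ or $c_j$ with $j>i$, and thus comes
after~$b_i$.
\end{enumerate}
The case of $c_i$ is symmetric: read ``last'' for ``first'', and observe that the
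neighbours of $c_i$ are of the form $a_j$ or $b_j$ with $j<i$ and thus precede $b_i$.

Consequently $p(F)\ge p(G)-10f\sqrt\delta$. By \eqref{eq:hom}, independent uniformly
random vertices $x_1\in V_1,\dots,x_f\in V_f$ span $F$ with probability at least
\[
\xi-3f^2\delta-10f\sqrt\delta-\delta\ge\xi-14f^2\sqrt\delta=\xi/2\,.
\]
Two of them coincide with probability at most $\binom f2/(\alpha n)<\xi/2$. So some
choice of distinct vertices spans $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:zero}}\label{sec:proof}

Only Lemma~\ref{lem:glue} is still missing. The idea is as follows. The edges at $v$
confine the image of $v$ to a set $Y$, and by~\ref{it:disjoint} this set is independent
of the images of the neighbours of $u$. We have to show that the edges at $u$ are about
as likely to be present at a vertex of $Y$ as at a fresh vertex from the block of $u$.
Squaring the difference produces four terms. By~\ref{it:between} all of them count the
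same ordered hypergraph, so by homogeneity they cancel. In spirit this is the counting
argument for linear hypergraphs from~\cite{KNRS}, combined with the averaging over blocks
from~\cite{LL}.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $V(J)=[k]$. For every $w\in[k]$ draw a vertex $x_w$ from the $w$-th block, all
independently. The indices are increasing, so by \eqref{eq:hom} the family
$(x_w)_{w\in[k]}$ spans $J$ with probability $p(J)\pm\delta$, and $(x_w)_{w\ne u}$ spans
$J'$ with probability $p(J')\pm\delta$.

Let $S$ and $T$ be the sets of neighbours of $u$ and $v$, respectively.
By~\ref{it:disjoint} the sets $S$, $T$, and $\{u,v\}$ are disjoint. Define
\begin{align*}
X&=\{y\in V\colon yx_sx_t\in E\text{ for all }ust\in E(J)\}\,,\\
Y&=\{y\in V\colon yx_sx_t\in E\text{ for all }vst\in E(J)\}\,.
\end{align*}
Thus $X$ depends only on $x_S=(x_s)_{s\in S}$ and $Y$ depends only on
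$x_T=(x_t)_{t\in T}$. Let $Z$ be the indicator of the event that all edges of $J$
avoiding $u$ and $v$ are mapped to edges of~$H$. The two probabilities above are
$\EE\bigl[Z\,\one_Y(x_v)\one_X(x_u)\bigr]$ and
$\EE\bigl[Z\,\one_Y(x_v)\one_X(x_v)\bigr]$. As $Z$ involves neither $x_u$ nor $x_v$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|p(J')-p(J)|\le2\delta+\bigl|\EE[ZD]\bigr|\le2\delta+\sqrt{\EE D^2}\,,
\end{equation}
where
\[
D=\EE_{x_u,x_v}\bigl[\one_Y(x_v)\bigl(\one_X(x_v)-\one_X(x_u)\bigr)\bigr]\,.
\]

From now on we fix $x_T$, and with it the set $Y$. This does not affect the distribution
of~$x_S$. Let $x_u'$ and $x_v'$ be further independent draws from the blocks of $u$ and
$v$, and put $W=\one_Y(x_v)\one_Y(x_v')$. Then
\begin{equation}\label{eq:square}
\EE_{x_S}D^2=\EE\bigl[W\bigl(\one_X(x_v)-\one_X(x_u)\bigr)
\bigl(\one_X(x_v')-\one_X(x_u')\bigr)\bigr]\,.
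\end{equation}
Let $L$ be the ordered hypergraph on $S\cup\{u,u'\}$ with the edges $ust$ and $u'st$ for
all $ust\in E(J)$, where the order is inherited from $J$ and the new vertex $u'$ comes
immediately after $u$. It has at most $N$ vertices. We claim that for each of the four
choices of $y\in\{x_u,x_v\}$ and $y'\in\{x_u',x_v'\}$ we have
\begin{equation}\label{eq:four}
\EE\bigl[W\,\one_X(y)\one_X(y')\bigr]=p(L)\,\EE W\pm2\delta\,.
\end{equation}

To see this, condition on all indices and on the two draws among $x_u,x_v,x_u',x_v'$
other than $y$ and $y'$. Then $W$ is the indicator of an event of the form
$\{y\in Y_1,\ y'\in Y_2\}$, while $\one_X(y)\one_X(y')$ indicates that $x_S$, $y$, and
$y'$ span $L$. Suppose that $y$ and $y'$ have different indices. By~\ref{it:between} each
vertex of $S$ lies before both $u$ and $v$ or after both of them. So the indices of
$x_S$, $y$, and $y'$ are ordered like the vertices of $L$, up to exchanging the twins $u$
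and $u'$. Hence, by \eqref{eq:hom}, the conditional expectation of
$W\bigl(\one_X(y)\one_X(y')-p(L)\bigr)$ is at most $\delta$ in absolute value. The
indices of $y$ and $y'$ coincide with probability at most $\delta$, and in that case we
use the trivial bound $1$. This proves \eqref{eq:four}.

Expanding \eqref{eq:square} gives the four terms in \eqref{eq:four}, two with a plus sign
and two with a minus sign. Therefore $\EE_{x_S}D^2\le8\delta$ for every $x_T$, and
\eqref{eq:CS} yields
\[
|p(J')-p(J)|\le2\delta+\sqrt{8\delta}\le5\sqrt\delta\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The constants}
In the proof of Theorem~\ref{thm:zero} the parameter $\delta$ is polynomial in~$d$, and
both the number of applications of Ramsey's theorem and their uniformities depend only on
$f$. So $1/\eta$ is at most a tower of exponentials whose height depends only on~$f$ and
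whose top entry is polynomial in $1/d$. The last step of the proof also shows that, for
large $n$, there are at least $\frac14\xi\alpha^fn^f$ labelled copies of $F$ in $H$.

\subsection{Higher uniformities}
The same argument applies to $k$-uniform hosts that are dense on all large vertex sets
and to ordered $k$-uniform hypergraphs $F$ satisfying \eqref{eq:position}. For $k\ge4$
this is the harder direction of the case $j=1$ of~\cite[Theorem~1.1]{LL}. Besides
adjusting the constants, one has to specify the order of the gluings. Let $G$ have
consecutive classes $\{a_{h,1}<\dots<a_{h,f}\}$ for the positions $h\in[k]$. For
$h=1,\dots,k-1$ in turn, glue $a_{h,i}$ to $a_{h+1,i}$ for $i=f,f-1,\dots,1$. At each step
the only vertices in between are the $a_{h+1,i'}$ with $i'<i$, and none of them is a
neighbour of $a_{h,i}$. We make no claim about density conditions involving sets of pairs
or of larger tuples, such as those in~\cite[Theorem~6.1]{RRS} for $k\ge4$ and in the
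remaining cases of~\cite{LL}.

\end{document}
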